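\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dec}{\textnormal{dec}}
\newcommand{\cb}{\textnormal{cb}}
\newcommand{\ctr}{\operatorname{ctr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title[Injectivity and maps on $\ell^\infty_3$]{Injectivity of von Neumann algebras and maps on $\ell^\infty_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a von Neumann algebra $M$ is injective if the completely bounded norm and the decomposable norm agree on all linear maps from $\ell^\infty_3$ into $M$.  This answers a question of Haagerup from 1985.  We also show that injectivity is equivalent to a Riesz interpolation property for five self-adjoint elements, with no hypothesis on matrices over $M$, and to an extension property for a single four-dimensional function system.  We express the first two conditions through quotients of ordered $*$-vector spaces and compute in these quotients by means of states.  The main step is to show that every finite von Neumann algebra that is not injective has a central summand containing two unitaries that admit no hypertrace.
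\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Haagerup showed in \cite{Haa} that a von Neumann algebra $M$ is injective if and only if $\|T\|_\dec = \|T\|_\cb$ for every $n$ and every linear map $T : \ell^\infty_n \to M$.  Here $\|T\|_\cb$ is the completely bounded norm, and the decomposable norm $\|T\|_\dec$ measures how efficiently $T$ can be written in terms of completely positive maps into $M$.  He also showed that the two norms agree for every $M$ when $n = 2$, and that they can differ when $n = 3$.  He left open the question of whether equality for $n=3$ alone forces $M$ to be injective.

Later work established results of this kind under hypotheses on all of the matrix algebras $M_k(M)$.  Pisier's linearization argument \cite{Pis1} (see also \cite{Pis2}) shows that $M$ is injective if the two norms agree on maps from $\ell^\infty_3$ into $M_k(M)$ for every $k$.  Kavruk \cite{Kav} proved that a unital $C^*$-algebra $A \subseteq B(H)$ has the weak expectation property if and only if every $M_k(A)$ has the $(2,3)$ tight Riesz interpolation property in $M_k(B(H))$, and Farenick, Kavruk, and Paulsen \cite{FKP} gave a related characterization by matrix completions.  For von Neumann algebras the weak expectation property is the same as injectivity.  These results therefore dispose of Haagerup's question when $M \cong M_k(M)$ for all $k$, and in particular when $M$ is properly infinite.

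The difficulty lies with algebras of type $\mathrm{II}_1$.  If a factor of this type is not injective, then by Connes's theorem \cite{Con} it contains finitely many unitaries that admit no hypertrace, but the theorem gives no bound on their number.  The usual matrix tricks lower the number at the price of leaving $M$ for $M_k(M)$.  Moreover, it would not be enough to find two unitaries that generate a non-injective von Neumann algebra, because a hypertrace need not be normal (see Remark~\ref{weak-rem}).

In this paper we show that two unitaries always suffice, and we deduce that Haagerup's question has an affirmative answer for every von Neumann algebra.  We also remove the matrix levels from Kavruk's theorem in the von Neumann algebra case.  That is, $M \subseteq B(H)$ is injective if and only if any system of inequalities
$$x_1, x_2 \leq b \leq y_1, y_2, y_3 \qquad (x_i, y_j \in M)$$
that has a self-adjoint solution $b \in B(H)$ also has one in $M$.  This should be distinguished from the absolute form of Riesz interpolation, which characterizes simplices and underlies the comparison of tensor products of cones in \cite{ALPP, MR}.

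In \S\ref{ordered-sec} we use two facts from Paulsen and Tomforde \cite{PT}.  They work with a single cone rather than a matrix order, they form quotients by order ideals, and they compute the order seminorm by means of states without assuming that the order unit is Archimedean.  They also compare the norm defined by states with a norm defined by decompositions into positive elements.  We realize the decomposable norm and the interpolation problem in two quotients of this kind.  For suitable elements, a state that attains the largest conceivable value is a hypertrace, so the absence of a hypertrace yields a decomposition in $B(H)$ that no tracial algebra can contain.

To produce the two unitaries we first pass to a subalgebra obtained by adjoining one element to an injective algebra.  Its elements can be approximated in the trace norm using three generators.  Up to a small error in the operator norm, what remains has small support, and all of these remainders can be stored in a fixed number of additional operators.  The idea of storing many operators of small support in a few generators is taken from the work of Shen \cite{Shen} and of Dykema, Sinclair, Smith, and White \cite{DSSW} on the generator problem.  Here it is used to obtain approximation in norm.  Since the resulting number of operators is an absolute constant, the matrix trick can then be performed inside $M$.

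The sections are arranged in the following way.  In \S\ref{central-sec} we collect facts about hypertraces and induced representations.  In \S\ref{ordered-sec} we introduce the two ordered spaces and describe what their states detect.  In \S\ref{finite-sec} we construct the two unitaries in a finite algebra.  In \S\ref{infinite-sec} we treat properly infinite algebras; the result there is a consequence of \cite{Pis1} and \cite{Kav}, and we include a short proof along their lines.  Finally, in \S\ref{main-sec} we prove the characterization of injectivity, Theorem~\ref{main-thm}, and record a two-unitary form of Connes's criterion.

\section{Central states} \label{central-sec}

Hilbert spaces are nonzero, and a von Neumann algebra $M \subseteq B(H)$ contains the identity of $H$.  Recall that $M$ is \emph{injective} if there is a unital completely positive map $B(H) \to M$ that fixes $M$.  This does not depend on the representation of $M$.  If $p$ is a nonzero projection, we identify $pB(H)p$ with $B(pH)$.  We use without comment the comparison theory of projections \cite{Tak}, as well as Arveson's extension theorem and the theory of multiplicative domains \cite{Pau}.

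\subsection{Nonamenable sets}

\begin{definition}
Let $\cS \subseteq B(H)$.  A state $\varphi$ on $B(H)$ is \emph{$\cS$-central}, or a \emph{hypertrace} for $\cS$, if $\varphi(yb) = \varphi(by)$ for all $y \in \cS$ and $b \in B(H)$.  We call $\cS$ \emph{nonamenable on $H$} if there is no such state.
\end{definition}

We will need the following known results.  Part (a) is due to Connes \cite{Con} for factors and is contained in \cite[Lemma~2.2]{Haa} in general.  Part (b) is Connes's theorem; see \cite{Con} and \cite[Chapter~XVI]{Tak}.

\begin{theorem} \label{Connes-thm}
Let $M \subseteq B(H)$ be a von Neumann algebra.
\begin{itemize}
\item[(a)] If $M$ is finite and not injective, then there is a nonzero central projection $z \in M$ such that $zM$ is nonamenable on $zH$.
\item[(b)] If $M$ is injective and has separable predual, then $M$ is generated by an increasing sequence of finite-dimensional unital $*$-subalgebras.
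\end{itemize}
\end{theorem}

\begin{lemma} \label{basic-lem}
Let $\cS \subseteq B(H)$ be nonamenable on $H$.
\begin{itemize}
\item[(a)] If $\cS$ lies in the unital $C^*$-algebra generated by a set $\cT$, then $\cT$ is nonamenable on $H$.
\item[(b)] If $p$ is a nonzero projection that commutes with $\cS$, then $p\cS$ is nonamenable on $pH$.
\item[(c)] There are $y_1, \ldots, y_n \in \cS$ and $\epsilon > 0$ such that $\{y_1', \ldots, y_n'\}$ is nonamenable on $H$ whenever $\|y_j - y_j'\| \leq \epsilon$ for all $j$.
\item[(d)] If $\cS$ is a finite von Neumann algebra, then none of its nonzero central summands is injective.  In particular, it is of type $\mathrm{II}_1$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), note that for any state $\varphi$ the operators $y$ with $\varphi(yb) = \varphi(by)$ for all $b$ form a unital $C^*$-algebra.

For (b), if $\psi$ were a $p\cS$-central state on $B(pH)$, then $b \mapsto \psi(pbp)$ would be $\cS$-central.

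To prove (c), for a nonempty finite set $F \subseteq \cS$ and $\epsilon > 0$ let $K_{F,\epsilon}$ consist of the states $\varphi$ with $|\varphi(yb - by)| \leq 2 \epsilon \|b\|$ for all $y \in F$ and $b \in B(H)$.  These sets are weak-$*$ compact, are directed downward, and have empty intersection.  Hence some $K_{F,\epsilon}$ is empty.  Write $F = \{y_1, \ldots, y_n\}$.  A central state for $\{y_1', \ldots, y_n'\}$ would belong to $K_{F,\epsilon}$.

For (d), suppose that $z\cS$ is injective, let $E : B(zH) \to z\cS$ be a conditional expectation, and let $\tau$ be a tracial state on $z\cS$.  Then $\tau \circ E$ is $z\cS$-central, contrary to (b).  The last claim follows because algebras of type I are injective.
\end{proof}

\begin{remark} \label{weak-rem}
In Lemma~\ref{basic-lem}(a) one cannot use the von Neumann algebra generated by $\cT$.  Let $N$ be any $\mathrm{II}_1$ factor and let $p_k \in N$ be nonzero projections decreasing to $0$.  Then $\cT = \bigcup_k (1-p_k)N(1-p_k)$ is weakly dense in $N$, while any state with $\varphi(p_k) = 1$ for all $k$ is $\cT$-central.
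\end{remark}

\subsection{Induced representations}

The next lemma is the matrix trick that we shall use.  It is a standard property of induction; compare \cite{Bek}.

\begin{lemma} \label{induction-lem}
For every $r$ there is an integer $m = m(r)$ with the following property.  If $u_1, \ldots, u_r$ are unitaries in a von Neumann algebra $Q \subseteq B(H)$, then there are unitaries $s, t \in M_m(Q) \subseteq B(H^m)$ with $s^2 = t^3 = 1$ such that
\begin{itemize}
\item[(a)] if $\{u_1, \ldots, u_r\}$ is nonamenable on $H$, then $\{s,t\}$ is nonamenable on $H^m$; and
\item[(b)] if $c \in B(H^m)$ commutes with $s$ and $t$, then the $(1,1)$ entry of $c$ commutes with $u_1, \ldots, u_r$.
\end{itemize}
\end{lemma}

\begin{proof}
The group $G = \Z_2 * \Z_3$ contains $\F_2$ with index $6$, and $\F_2$ has free subgroups of finite index and arbitrarily large rank.  Fix a free subgroup $\Lambda \subseteq G$ of finite index $m$ and of rank at least $r$.  Choose a homomorphism $\rho$ from $\Lambda$ to the unitary group of $Q$ whose range contains $u_1, \ldots, u_r$.  Let $\sigma : G \to M_m(Q)$ be the induced representation, with the first coordinate of $H^m$ corresponding to the coset $\Lambda$.  Let $s$ and $t$ be the images of the two generators of $G$.  If $V : H \to H^m$ is the inclusion of the first coordinate, then
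$$\sigma(\lambda) V = V \rho(\lambda) \quad \text{and} \quad V^* \sigma(\lambda) = \rho(\lambda) V^* \qquad \text{for all } \lambda \in \Lambda.$$
Hence $V^* c V$ commutes with $\rho(\Lambda)$ when $c$ commutes with $s$ and $t$, which is (b).

Suppose that $\varphi$ is $\{s,t\}$-central.  Conjugation by $\sigma(G)$ preserves $\varphi$ and permutes the coordinate projections transitively, so $\varphi(VV^*) = 1/m$.  Thus $b \mapsto m \, \varphi(VbV^*)$ is a state on $B(H)$.  It is invariant under conjugation by $\rho(\Lambda)$, and so it is central for $u_1, \ldots, u_r$.  This proves (a).
\end{proof}

\section{Two ordered spaces with an order unit} \label{ordered-sec}

We use two facts from \cite{PT}.  First, if $V$ is an ordered $*$-vector space with order unit $e$ and $J$ is an order ideal, then $V/J$, with the image of $V^+$ as its cone, is an ordered $*$-vector space with order unit $e+J$ \cite[\S 3.3]{PT}.  This applies in particular to a self-adjoint subspace $J$ with $J \cap V^+ = \{0\}$.  Second, if $v$ is a hermitian element of an ordered $*$-vector space with order unit $e$, Archimedean or not, then there is a state $f$ with
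\begin{equation} \label{state-eq}
f(v) = \inf \{ r \in \R : v \leq re \}
\end{equation}
\cite[\S 2.1 and \S 3.1]{PT}.  Throughout this section $B$ is a unital $C^*$-algebra.

\subsection{The decomposable norm}

Let $\delta_0, \delta_1, \delta_2$ be the standard basis of $\ell^\infty_3$, and let $T : \ell^\infty_3 \to B$ be linear with $T(\delta_i) = x_i$.  For such a map, Haagerup's \emph{decomposable norm} $\|T\|_{\dec, B}$ is the infimum of the numbers $r$ for which there exist $a_i, b_i \in B$ with
\begin{equation} \label{dec-eq}
\begin{pmatrix} a_i & x_i \\ x_i^* & b_i \end{pmatrix} \geq 0 \quad (i = 0,1,2), \qquad \sum_i a_i \leq r1, \qquad \sum_i b_i \leq r1.
\end{equation}
By enlarging $a_0$ and $b_0$ we may take both sums equal to $r1$.  We keep $B$ in the notation because the norm depends on it.

Let $(U_1, U_2)$ be the direct sum of all pairs of unitary matrices of equal size, acting on a Hilbert space $L$, and let $U_0 = 1$.  The unit ball of $M_k(\ell^\infty_3)$ is the convex hull of the triples of unitaries, and a triple may be multiplied by the inverse of its first entry.  Hence
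\begin{equation} \label{cb-eq}
\|T\|_\cb = \Big\| \sum_i x_i \otimes U_i \Big\|,
\end{equation}
where the norm is the spatial one.

\begin{lemma} \label{dec-lem}
Let $T : \ell^\infty_3 \to B$ be linear with $T(\delta_i) = x_i$.
\begin{itemize}
\item[(a)] If $\pi$ is a unital representation of $B$ and $v_0, v_1, v_2$ are unitaries that commute with $\pi(B)$, then $\| \sum_i \pi(x_i) v_i \| \leq \|T\|_{\dec,B}$.  In particular, $\|T\|_\cb \leq \|T\|_{\dec,B}$.
\item[(b)] If $B$ has a tracial state and each $x_i$ is unitary, then $\|T\|_{\dec,B} \geq 3$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that \eqref{dec-eq} holds.  For (a), apply $\pi$ to the $i$th matrix, conjugate by $\diag(1,v_i)$, and sum over $i$.  The result is a positive matrix whose diagonal entries are at most $r1$ and whose upper right entry is $\sum_i \pi(x_i)v_i$.  Thus this entry has norm at most $r$.  The last claim follows from \eqref{cb-eq}.

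For (b), multiply the $i$th matrix on the left by the row $(1, -x_i)$ and on the right by its adjoint.  This gives $a_i + x_i b_i x_i^* \geq 2$.  Applying a tracial state and summing, we obtain $2r \geq 6$.
\end{proof}

\begin{definition}
Let $Y(B)$ be the quotient of $M_2(B)^3$ by the subspace
$$\Big\{ \big( \diag(a_i,b_i) \big)_{i=0}^2 : \sum_i a_i = \sum_i b_i = 0 \Big\}.$$
This subspace is self-adjoint and contains no nonzero positive element.  Hence $Y(B)$ is an ordered $*$-vector space, and the class $e$ of $\frac{1}{3}(1,1,1)$ is an order unit.  For $T$ as above, let $v_T \in Y(B)$ be the class of $\left( \left( \begin{smallmatrix} 0 & -x_i \\ -x_i^* & 0 \end{smallmatrix} \right) \right)_{i=0}^2$.
\end{definition}

The inequality $v_T \leq re$ says that \eqref{dec-eq} can be solved with both sums equal to $r1$.  Therefore
\begin{equation} \label{order-dec-eq}
\|T\|_{\dec,B} = \inf \{ r : v_T \leq re \}.
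\end{equation}

\begin{proposition} \label{Y-prop}
Let $u_1, u_2$ be unitaries such that $\{u_1,u_2\}$ is nonamenable on $H$, let $u_0 = 1$, and let $T(\delta_i) = u_i$.  Then $\|T\|_{\dec, B(H)} < 3$.
\end{proposition}

\begin{proof}
Suppose not.  By \eqref{state-eq} and \eqref{order-dec-eq} there is a state $f$ on $Y(B(H))$ with $f(v_T) \geq 3$.  Composing $f$ with the quotient map gives positive functionals $\varphi_0, \varphi_1, \varphi_2$ on $M_2(B(H))$ that agree on diagonal matrices.  Write $\varphi_i(\diag(a,b)) = \omega_1(a) + \omega_2(b)$.  Since $f(e) = 1$, each $\varphi_i$ is a state.

Let $R_i = \frac{1}{\sqrt{2}} \left( \begin{smallmatrix} 1 \\ -u_i^* \end{smallmatrix} \right)$, so that $P_i = R_i R_i^*$ is a projection and $v_T$ is the class of $(2P_i - 1)_i$.  From $f(v_T) \geq 3$ we get $\varphi_i(P_i) = 1$ for each $i$, and hence $\varphi_i(c) = \varphi_i(P_i c P_i)$ for all $c$.  For $a \in B(H)$ we have
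$$R_i^* \diag(a, 0) R_i = a/2 = R_i^* \diag(0, u_i^* a u_i) R_i,$$
and it follows that $\omega_1(a) = \omega_2(u_i^* a u_i)$.  The case $i = 0$ shows that $\omega_1 = \omega_2$.  The cases $i = 1,2$ then show that $2\omega_1$ is a $\{u_1,u_2\}$-central state, a contradiction.
\end{proof}

\subsection{Interpolation}

\begin{definition}
Let $X(B)$ be the quotient of $B^5$ by $\{ (b,b,-b,-b,-b) : b \in B \}$.  Again this subspace is self-adjoint and contains no nonzero positive element, so $X(B)$ is an ordered $*$-vector space.  We write $[a_1,a_2;c_1,c_2,c_3]$ for the class of a $5$-tuple, and we take $e = [1,1;1,1,1]$ as the order unit.
\end{definition}

If $x_i, y_j \in B$ are self-adjoint, then $[-x_1,-x_2;y_1,y_2,y_3]$ is positive if and only if there is a self-adjoint $b \in B$ with
\begin{equation} \label{interp-eq}
x_1, x_2 \leq b \leq y_1, y_2, y_3.
\end{equation}

\begin{proposition} \label{X-prop}
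Let $s,t \in B(H)$ be unitaries with $s^2 = t^3 = 1$.  Let $p_1,p_2$ and $q_1,q_2,q_3$ be their respective spectral projections, some of which may be zero.  For $c \in \R$ consider the system
\begin{equation} \label{pq-eq}
p_1, p_2 \leq b \leq c1 - q_1, \ c1 - q_2, \ c1 - q_3.
\end{equation}
\begin{itemize}
\item[(a)] If $\{s,t\}$ is nonamenable on $H$, then \eqref{pq-eq} has a solution $b \in B(H)$ for some $c < 2$.
\item[(b)] If $c < 2$, then \eqref{pq-eq} has no solution in any $C^*$-algebra that contains $s$ and $t$ and has a tracial state.
\end{itemize}
\end{proposition}

\begin{proof}
Let $v = [p_1,p_2;q_1,q_2,q_3] \in X(B(H))$.  Then $v \leq re$ if and only if \eqref{pq-eq} is solvable in $B(H)$ with $c = 2r$.  If the conclusion of (a) fails, then \eqref{state-eq} provides a state $f$ with $f(v) \geq 1$.  This state is given by positive functionals $\varphi_i, \psi_j$ on $B(H)$ with
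$$\omega := \varphi_1 + \varphi_2 = \psi_1 + \psi_2 + \psi_3 \quad \text{and} \quad \omega(1) = 1/2.$$
Since $\sum_i \varphi_i(p_i) + \sum_j \psi_j(q_j) \geq 1$, we have $\varphi_i(1-p_i) = 0$ and $\psi_j(1-q_j) = 0$ for all $i$ and $j$.  Thus $\omega(b) = \sum_i \varphi_i(p_i b p_i) = \sum_j \psi_j(q_j b q_j)$ for all $b$, and $2\omega$ is an $\{s,t\}$-central state.  This proves (a).

For (b), let $\tau$ be a tracial state and let $b$ be a solution.  Then $\tau(b) = \sum_i \tau(p_i b p_i) \geq \sum_i \tau(p_i) = 1$.  In the same way $\tau(c1 - b) \geq 1$, so $c \geq 2$.
\end{proof}

\begin{definition}
Let $M \subseteq B(H)$ be a von Neumann algebra.  We say that $M$ has \emph{property} (D) if $\|T\|_{\dec,M} = \|T\|_\cb$ for all linear maps $T : \ell^\infty_3 \to M$.  We say that $M$ has \emph{property} (I) if, for all self-adjoint $x_i, y_j \in M$, the system \eqref{interp-eq} has a solution in $M$ whenever it has one in $B(H)$.
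\end{definition}

\begin{remark} \label{summand-rem}
Property (I) says that the natural injection $X(M) \to X(B(H))$ is an order isomorphism onto its range.  Each of the two properties passes from $M$ to $zM \subseteq B(zH)$ when $z$ is a nonzero central projection, because a solution of \eqref{dec-eq} or \eqref{interp-eq} in $M$ may be multiplied by $z$.
\end{remark}

\section{Finite von Neumann algebras} \label{finite-sec}

In this section we show that the failure of injectivity in a finite algebra is witnessed by two unitaries.  We first obtain a bound that does not depend on the algebra, and then apply it to a corner.  We write $\ctr$ for the center-valued trace of a finite von Neumann algebra.  Recall that projections satisfy $p \precsim q$ if and only if $\ctr(p) \leq \ctr(q)$, and that an algebra of type $\mathrm{II}_1$ contains a system of $n \times n$ matrix units with sum $1$ for every $n$.  Recall also that $M_n(\C)$ is generated as a unital $C^*$-algebra by one element, the nilpotent shift.  It follows that any finite-dimensional $C^*$-algebra is generated by two elements, namely a direct sum of shifts and a generator of the center.

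\subsection{Adjoining one element to an injective algebra}

\begin{lemma} \label{one-element-lem}
Let $Q \subseteq B(H)$ be a finite von Neumann algebra that is not injective.  Then there are a nonzero projection $p \in Q$ and a von Neumann subalgebra $N \subseteq pQp$ with unit $p$ such that
\begin{itemize}
\item[(a)] $N$ has a faithful normal tracial state and is nonamenable on $pH$; and
\item[(b)] $N$ is generated by a single element $x$ together with an increasing sequence $F_1 \subseteq F_2 \subseteq \cdots$ of finite-dimensional unital $*$-subalgebras.
\end{itemize}
\end{lemma}

\begin{proof}
By Theorem~\ref{Connes-thm}(a) there is a nonzero central projection $z$ such that $zQ$ is nonamenable on $zH$.  By Lemma~\ref{basic-lem}(b) we may replace $z$ by the support of a normal tracial state on $zQ$, and so assume that $zQ$ has a faithful normal tracial state.  By Lemma~\ref{basic-lem}(c) there is a finite set $\{x_1, \ldots, x_n\} \subseteq zQ$ that is nonamenable on $zH$.

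Let $N_k$ be the von Neumann algebra on $zH$ generated by $x_1, \ldots, x_k$.  Then $N_0 = \C z$ is injective, while $N_n$ is not injective by Lemma~\ref{basic-lem}(d).  Choose $k$ so that $N_{k-1}$ is injective and $N_k$ is not.  Since $N_{k-1}$ is finitely generated and has a faithful normal tracial state, its predual is separable.  By Theorem~\ref{Connes-thm}(b) it is generated by an increasing sequence of finite-dimensional unital $*$-subalgebras $F_l'$.  Now apply Theorem~\ref{Connes-thm}(a) to $N_k$ to obtain a nonzero central projection $p$ of $N_k$ such that $pN_k$ is nonamenable on $pH$.  We may take $N = pN_k$, $x = px_k$, and $F_l = pF_l'$.
\end{proof}

\subsection{From the trace norm to the operator norm}

\begin{lemma} \label{six-lem}
Let $p$ and $N$ be as in Lemma~\ref{one-element-lem}.  Then there are a nonzero central projection $q \in N$ and a set of at most six elements of $qN$ that is nonamenable on $qH$.
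\end{lemma}

\begin{proof}
Let $\tau$ be a faithful normal tracial state on $N$, and let $\| \cdot \|_2$ be the associated norm.  Choose $y_1, \ldots, y_n \in N$ and $\epsilon > 0$ as in Lemma~\ref{basic-lem}(c).  The union of the algebras $C^*(F_l, x)$ is a weakly dense $*$-subalgebra of $N$, and hence is $\| \cdot \|_2$-dense.  Thus there are an index $l$ and elements $b_1, \ldots, b_n \in C^*(F_l,x)$ such that the differences $d_j = y_j - b_j$ satisfy
$$\sum_{j=1}^n \|d_j\|_2^2 < \frac{\epsilon^2}{n}.$$
Let $e_j$ be the spectral projection of $|d_j|$ for the interval $(\epsilon, \infty)$, and set $w_j = d_j e_j$.  Then $\| y_j - (b_j + w_j) \| = \| d_j (p - e_j) \| \leq \epsilon$.  By the choice of $\epsilon$,
\begin{equation} \label{perturbed-eq}
\{ b_1 + w_1, \ldots, b_n + w_n \} \text{ is nonamenable on } pH.
\end{equation}

Let $g = e_1 \vee \cdots \vee e_n$, so that $w_j g = w_j$ for all $j$.  Since $\epsilon^2 e_j \leq d_j^* d_j$, we have
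$$\tau(\ctr(g)) = \tau(g) \leq \sum_{j=1}^n \tau(e_j) < \frac{1}{n},$$
where $\ctr$ is the center-valued trace of $N$.  Consequently the spectral projection $q$ of $\ctr(g)$ for the interval $[0,1/n]$ is a nonzero central projection of $N$, and $\ctr(qg) \leq q/n$.

By Lemma~\ref{basic-lem}(d) the algebra $qN$ is of type $\mathrm{II}_1$.  Choose $n \times n$ matrix units $f_{ij} \in qN$ with $\sum_i f_{ii} = q$, and let $f$ be a generator of the matrix algebra that they span.  As $\ctr(f_{11}) = q/n$, there is a partial isometry $v \in qN$ with $v^* v = qg$ and $vv^* \leq f_{11}$.  Define
$$w := \sum_{j=1}^n q w_j v^* f_{1j}.$$
For each $j$ we then have
$$w f_{j1} v = q w_j v^* f_{11} v = q w_j g = q w_j.$$
Let $g_1, g_2$ generate $F_l$.  The unital $C^*$-algebra on $qH$ generated by the six elements
$$qx, \quad qg_1, \quad qg_2, \quad f, \quad v, \quad w$$
contains every $qb_j$ and every $qw_j$.  By \eqref{perturbed-eq} and parts (b) and (a) of Lemma~\ref{basic-lem}, these six elements form a nonamenable set on $qH$.
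\end{proof}

\begin{proposition} \label{fourteen-prop}
Let $Q \subseteq B(H)$ be a finite von Neumann algebra that is not injective.  Then there are a nonzero central projection $z \in Q$ and unitaries $u_1, \ldots, u_{14}$ of $zQ$ that form a nonamenable set on $zH$.
\end{proposition}

\begin{proof}
Using Theorem~\ref{Connes-thm}(a) and Lemma~\ref{basic-lem}(d), we pass to a central summand and assume that $Q$ is of type $\mathrm{II}_1$ and not injective.  The two preceding lemmas give a nonzero projection $q \in Q$ and a set $\cS \subseteq qQq$ of at most six elements that is nonamenable on $qH$.

Now let $\ctr$ be the center-valued trace of $Q$.  Since $\ctr(q) \neq 0$, there are a positive integer $k$ and a nonzero central projection $z \in Q$ with $\ctr(zq) \geq z/k$.  Choose $k \times k$ matrix units $h_{ij} \in zQ$ with $\sum_i h_{ii} = z$.  Then $h_{11} \precsim zq$.  Equivalent projections in a finite algebra are unitarily equivalent, so after a conjugation we may assume that $h_{11} \leq zq$.  Let $h$ generate the span of the $h_{ij}$.

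We claim that $z\cS \cup \{h\}$ is nonamenable on $zH$.  Suppose that $\varphi$ is a central state for this set.  Then $\varphi$ is tracial on the span of the $h_{ij}$, so $\varphi(zq) \geq \varphi(h_{11}) = 1/k$.  Hence the restriction of $\varphi / \varphi(zq)$ to $B(zqH)$ is a $z\cS$-central state.  This contradicts Lemma~\ref{basic-lem}(b), since $zq$ is a nonzero projection on $qH$ that commutes with $\cS$.

We now have a nonamenable set of at most seven elements of $zQ$.  Take their real and imaginary parts, rescale these to have norm at most $1$, and replace each such self-adjoint element $a$ by $\exp(ia)$.  This does not change the unital $C^*$-algebra that is generated.  We obtain at most fourteen unitaries, and we repeat one of them if necessary.
\end{proof}

\subsection{Two unitaries}

\begin{theorem} \label{two-unitaries-thm}
Let $M \subseteq B(H)$ be a finite von Neumann algebra that is not injective.  Then there are a nonzero central projection $z \in M$ and unitaries $s,t$ of $zM$ with $s^2 = t^3 = z$ such that $\{s,t\}$ is nonamenable on $zH$.
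\end{theorem}

\begin{proof}
As before, we may assume that $M$ is of type $\mathrm{II}_1$ and not injective.  Let $m = m(14)$ be the integer of Lemma~\ref{induction-lem}.  Using $m \times m$ matrix units in $M$, write $H = H_0^m$ and $M = M_m(Q)$ with $Q \subseteq B(H_0)$.  Then $Q$ is finite, and it is not injective because $M$ is not.  Proposition~\ref{fourteen-prop} provides a nonzero central projection $z_0 \in Q$ and fourteen unitaries of $z_0Q$ that form a nonamenable set on $z_0H_0$.  The projection $z = \diag(z_0, \ldots, z_0)$ is central in $M$, and $zM = M_m(z_0Q)$.  The unitaries $s$ and $t$ are now given by Lemma~\ref{induction-lem}(a).
\end{proof}

\begin{corollary} \label{finite-cor}
A finite von Neumann algebra with property \textnormal{(D)} or property \textnormal{(I)} is injective.
\end{corollary}

\begin{proof}
Suppose that $M$ is finite and not injective, and let $z$, $s$, $t$ be as in Theorem~\ref{two-unitaries-thm}.  Note that $zM$ has a tracial state.  Define $T : \ell^\infty_3 \to zM$ by $T(\delta_0) = z$, $T(\delta_1) = s$, and $T(\delta_2) = t$.  By Lemma~\ref{dec-lem} and Proposition~\ref{Y-prop},
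$$\|T\|_\cb \leq \|T\|_{\dec, B(zH)} < 3 \leq \|T\|_{\dec, zM}.$$
Thus $zM$ does not have property (D).  By Proposition~\ref{X-prop} it does not have property (I) either.  In view of Remark~\ref{summand-rem}, neither does $M$.
\end{proof}

\section{Properly infinite von Neumann algebras} \label{infinite-sec}

We give $X(B)$ the matrix order obtained from the identification $M_k(X(B)) = X(M_k(B))$; this is a special case of the quotients in \cite{KPTT}.  When $B$ is a von Neumann algebra the order unit is Archimedean at each level.  Indeed, if $x_i - r1 \leq b_r \leq y_j + r1$ for all $r > 0$, then any weak-$*$ cluster point of $(b_r)$ as $r \to 0$ solves \eqref{interp-eq}.  Hence $X(B)$ is an operator system by the theorem of Choi and Effros \cite{CE}.

\begin{lemma} \label{extension-lem}
Let $M \subseteq B(H)$ be properly infinite, and suppose that $M$ has property \textnormal{(D)} or property \textnormal{(I)}.  Let $\pi : M \to B(K)$ be a unital representation, and let $s,t \in \pi(M)'$ be unitaries with $s^2 = t^3 = 1$.  Then $\pi$ extends to a unital completely positive map $E : B(H) \to B(K)$ whose range commutes with $s$ and $t$.
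\end{lemma}

\begin{proof}
For each $k$ the algebra $M$ contains $k$ isometries whose range projections sum to $1$.  These define a unitary $H^k \to H$ that carries $M_k(M)$ onto $M$.  Thus $M_k(M) \subseteq B(H^k)$ has whichever of the two properties $M$ has.

\noindent \textsc{Case I:} $M$ has property (D).

With $U_0, U_1, U_2 \in B(L)$ as in \eqref{cb-eq}, define
$$\theta \Big( \sum_i x_i \otimes U_i \Big) := \pi(x_0) + \pi(x_1)s + \pi(x_2)t \qquad (x_i \in M).$$
Lemma~\ref{dec-lem}(a), property (D), and \eqref{cb-eq}, applied to each $M_k(M)$, show that $\theta$ is a complete contraction.  It is unital, so it extends to a unital completely positive map $\Theta : B(H \otimes L) \to B(K)$.  Since $\Theta$ sends the unitaries $1 \otimes U_1$ and $1 \otimes U_2$ to the unitaries $s$ and $t$, both lie in its multiplicative domain.  Therefore $E(b) := \Theta(b \otimes 1)$ commutes with $s$ and $t$, and $E$ extends $\pi$.

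\noindent \textsc{Case II:} $M$ has property (I).

In this case $X(M)$ is an operator subsystem of $X(B(H))$.  Let $p_i$ and $q_j$ be the spectral projections of $s$ and $t$.  The formula
$$\theta \big( [a_1,a_2;c_1,c_2,c_3] \big) := \frac{1}{2} \Big( \sum_i \pi(a_i) p_i + \sum_j \pi(c_j) q_j \Big)$$
gives a well-defined unital completely positive map on $X(M)$.  Extend it to a completely positive map $\Theta : X(B(H)) \to B(K)$.  Composing $2\Theta$ with the five coordinate maps $B(H) \to X(B(H))$ yields completely positive maps $\Phi_i, \Psi_j$ with $\Phi_i(1) = p_i$, $\Psi_j(1) = q_j$, and
$$E := \Phi_1 + \Phi_2 = \Psi_1 + \Psi_2 + \Psi_3.$$
By positivity, $\Phi_i$ takes values in $p_i B(K) p_i$ and $\Psi_j$ takes values in $q_j B(K) q_j$.  Thus the range of $E$ commutes with $s$ and $t$, and $E$ extends $\pi$.
\end{proof}

\begin{proposition} \label{infinite-prop}
A properly infinite von Neumann algebra with property \textnormal{(D)} or property \textnormal{(I)} is injective.
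\end{proposition}

\begin{proof}
Let $M \subseteq B(H)$ be such an algebra, and let $F$ be a finite set of unitaries in $M'$.  Apply Lemma~\ref{induction-lem} to $F$ to obtain $s,t \in M_m(M')$.  These commute with the diagonal representation $\pi$ of $M$ on $H^m$, so Lemma~\ref{extension-lem} gives a map $E : B(H) \to B(H^m)$.  Let $E_F(b)$ be the $(1,1)$ entry of $E(b)$.  Then $E_F$ is unital and completely positive and fixes $M$, and its range commutes with $F$ by Lemma~\ref{induction-lem}(b).  A cluster point of the net $(E_F)$ in the point-weak-$*$ topology is a unital completely positive map from $B(H)$ into $M'' = M$ that fixes $M$.
\end{proof}

\section{Characterizations of injectivity} \label{main-sec}

Consider the four-dimensional function system $W := \ker \chi \subseteq \ell^\infty_5$, where
$$\chi(a_1, \ldots, a_5) := \frac{a_1 + a_2}{2} - \frac{a_3 + a_4 + a_5}{3}.$$

\begin{theorem} \label{main-thm}
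For a von Neumann algebra $M \subseteq B(H)$ the following conditions are equivalent.
\begin{enumerate}
\item $M$ is injective.
\item $\|T\|_{\dec,M} = \|T\|_\cb$ for every linear map $T : \ell^\infty_3 \to M$.
\item Every completely positive map $W \to M$ extends to a completely positive map $\ell^\infty_5 \to M$.
\item If $x_1, x_2, y_1, y_2, y_3 \in M$ are self-adjoint and there is a self-adjoint $b \in B(H)$ with $x_1, x_2 \leq b \leq y_1, y_2, y_3$, then there is such a $b$ in $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1) \Longrightarrow (2)$.  Haagerup proved that the two norms agree on all completely bounded maps from a $C^*$-algebra into an injective von Neumann algebra \cite{Haa}.

\noindent $(1) \Longrightarrow (3)$.  Extend the map into $B(H)$, and compose with a conditional expectation onto $M$.

\noindent $(3) \Longrightarrow (4)$.  Given $x_i$, $y_j$, and $b \in B(H)$, define
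$$\Phi(a) := \frac{1}{2} \sum_{i=1}^2 a_i (b - x_i) + \frac{1}{3} \sum_{j=1}^3 a_{2+j} (y_j - b) \qquad (a \in \ell^\infty_5).$$
This map is completely positive.  The coefficient of $b$ is $\chi(a)$, so $\Phi(W) \subseteq M$.  Let $\Psi : \ell^\infty_5 \to M$ be a completely positive extension of $\Phi|_W$.  Then $\Phi - \Psi = \chi(\cdot)\, c$ for some $c \in B(H)$.  Evaluating $\Psi$ at the standard basis vectors shows that $(b-c) - x_i$ and $y_j - (b-c)$ are positive elements of $M$.  Hence $b - c$ is a solution in $M$.

\noindent $(2) \Longrightarrow (1)$ and $(4) \Longrightarrow (1)$.  Write $M$ as the direct sum of a finite algebra and a properly infinite algebra, either of which may be absent.  By Remark~\ref{summand-rem} each summand has property (D) or property (I).  By Corollary~\ref{finite-cor} and Proposition~\ref{infinite-prop} each summand is injective, and hence so is $M$.
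\end{proof}

Connes's criterion \cite{Con} states that a $\mathrm{II}_1$ factor is injective if and only if $\| \sum_{i=1}^n u_i \otimes \overline{u_i} \| = n$ for all finite families of unitaries in it, where the norm is that of $B(H \otimes \overline{H})$.  We can now bound the size of the family.

\begin{corollary}
A $\mathrm{II}_1$ factor $M \subseteq B(H)$ is injective if and only if
$$\| 1 \otimes 1 + s \otimes \overline{s} + t \otimes \overline{t} \| = 3$$
for all unitaries $s,t \in M$ with $s^2 = t^3 = 1$.
\end{corollary}

\begin{proof}
Necessity follows from Connes's criterion.  If $M$ is not injective, take $s$ and $t$ as in Theorem~\ref{two-unitaries-thm}, where now $z = 1$.  Lemma~\ref{dec-lem}(a), applied with $B = B(H)$ and $\pi(b) = b \otimes 1$, and Proposition~\ref{Y-prop} show that the displayed norm is less than $3$.
\end{proof}

\begin{remark}
The numbers in Theorem~\ref{main-thm} cannot be lowered.  Every von Neumann algebra satisfies (2) with $\ell^\infty_2$ in place of $\ell^\infty_3$ \cite{Haa}, and satisfies (4) with two upper bounds in place of three \cite{Kav}.
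\end{remark}

\begin{remark}
Two related questions are not settled by our argument.  First, the proof uses spectral projections and Connes's theorem, so it does not show that condition (2) implies the weak expectation property for a general $C^*$-algebra.  Second, it gives no lower bound, valid for all non-injective $M$, on the amount by which $\sup_T \|T\|_{\dec,M} / \|T\|_\cb$ exceeds $1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ALPP} G.~Aubrun, L.~Lami, C.~Palazuelos, and M.~Pl\'avala, \emph{Entangleability of cones}, Geom. Funct. Anal. \textbf{31} (2021), 181--205.

\bibitem{Bek} M.~E.~B. Bekka, \emph{Amenable unitary representations of locally compact groups}, Invent. Math. \textbf{100} (1990), 383--401.

\bibitem{CE} M.-D. Choi and E.~G. Effros, \emph{Injectivity and operator spaces}, J. Funct. Anal. \textbf{24} (1977), 156--209.

\bibitem{Con} A.~Connes, \emph{Classification of injective factors}, Ann. of Math. (2) \textbf{104} (1976), 73--115.

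\bibitem{DSSW} K.~Dykema, A.~Sinclair, R.~Smith, and S.~White, \emph{Generators of $\mathrm{II}_1$ factors}, Oper. Matrices \textbf{2} (2008), 555--582.

\bibitem{FKP} D.~Farenick, A.~S. Kavruk, and V.~I. Paulsen, \emph{$C^*$-algebras with the weak expectation property and a multivariable analogue of Ando's theorem on the numerical radius}, J. Operator Theory \textbf{70} (2013), 573--590.

\bibitem{Haa} U.~Haagerup, \emph{Injectivity and decomposition of completely bounded maps}, Operator algebras and their connections with topology and ergodic theory, Lecture Notes in Math. \textbf{1132}, Springer, 1985, 170--222.

\bibitem{Kav} A.~S. Kavruk, \emph{The weak expectation property and Riesz interpolation}, preprint, arXiv:1201.5414.

\bibitem{KPTT} A.~S. Kavruk, V.~I. Paulsen, I.~G. Todorov, and M.~Tomforde, \emph{Quotients, exactness, and nuclearity in the operator system category}, Adv. Math. \textbf{235} (2013), 321--360.

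\bibitem{MR} M.~Musat and M.~R{\o}rdam, \emph{Entanglement in $C^*$-algebras: tensor products of state spaces}, preprint, arXiv:2512.10410.

\bibitem{Pau} V.~I. Paulsen, \emph{Completely Bounded Maps and Operator Algebras}, Cambridge University Press, 2002.

\bibitem{PT} V.~I. Paulsen and M.~Tomforde, \emph{Vector spaces with an order unit}, Indiana Univ. Math. J. \textbf{58} (2009), 1319--1359.

\bibitem{Pis1} G.~Pisier, \emph{A simple proof of a theorem of Kirchberg and related results on $C^*$-norms}, J. Operator Theory \textbf{35} (1996), 317--335.

\bibitem{Pis2} G.~Pisier, \emph{Tensor Products of $C^*$-Algebras and Operator Spaces: The Connes--Kirchberg Problem}, Cambridge University Press, 2020.

\bibitem{Shen} J.~Shen, \emph{Type $\mathrm{II}_1$ factors with a single generator}, J. Operator Theory \textbf{62} (2009), 421--438.

\bibitem{Tak} M.~Takesaki, \emph{Theory of Operator Algebras I, III}, Springer, 2002 and 2003.

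\end{thebibliography}

\end{document}
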